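\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SB}{\textsc{SignBrouwer}}
\newcommand{\Fw}{\mathsf{F}}
\newcommand{\Bw}{\mathsf{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}

\title{The Complexity of Toroidal Win-Lose Bimatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that finding a Nash equilibrium of a win-lose bimatrix game is PPAD-complete when the graph of the game embeds on the torus. Planar win-lose games admit a polynomial-time algorithm, so hardness begins exactly at genus one. The hard games are 3-sparse, and deleting three edges makes them planar.
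\end{abstract}

\tableofcontents

\section{Introduction}

Finding a Nash equilibrium of a two-player game is PPAD-complete~\cite{DGP09,CDT09}, and it remains so for \emph{win-lose} games, in which every payoff is $0$ or $1$~\cite{AKV05}. A win-lose game is described by a bipartite graph. The vertices are the pure strategies, and two of them are adjacent if some player wins when they are played together. It is therefore natural to ask which properties of this graph make equilibria easy to find.

Two such properties have been known for about twenty years. The first is very low degree. Win-lose games that are 2-sparse can be solved in polynomial time~\cite{CDT06,CLR06}, and Batziou, Fearnley, Ghosh, and Savani~\cite{BFGS26} recently showed that 3-sparse ones are PPAD-hard.

The second is planarity. Addario-Berry, Olver, and Vetta~\cite{AOV07} gave a polynomial-time algorithm for planar win-lose games in 2007, and asked which other classes of graphs are tractable. Datta and Krishnamurthy~\cite{DK11} extended the algorithm to $K_{3,3}$-minor-free graphs and to some related classes. Graphs of bounded genus are an obvious next candidate, since many algorithms for planar graphs carry over to them. To our knowledge, neither an algorithm nor a hardness result was known for any surface other than the sphere.

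\paragraph{Our contribution.}
We settle the question for every orientable surface, by proving that it is PPAD-complete to find a Nash equilibrium of a win-lose game whose graph embeds on the torus (Theorem~\ref{thm:main}). Our games are also 3-sparse. The result is thus tight in two parameters at once: lowering the genus to $0$, or the sparsity to $2$, gives a problem that can be solved in polynomial time.

A standard reduction would simulate a circuit and replace each crossing by a gadget. We have no such gadget, and we have only one handle to spend. We use it to close up a long cylinder, along which just two numbers travel. The proof has three steps.

\begin{enumerate}
\item We show that it is PPAD-hard to find a fixed point of a composition of simple \emph{homeomorphisms} of the plane: shears, scalings, translations, and one piecewise-linear map. Such a composition has no third register in which to evaluate a circuit, and it can never erase anything. We get around this by repeatedly folding the plane.

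\item We implement these homeomorphisms by win-lose gadgets drawn on a cylinder. The gadgets use edges that wind around the cylinder in place of crossings.

\item We glue the ends of the cylinder together and show that \emph{every} equilibrium runs through all of the gadgets. This is the step that must fail in the plane, where some equilibrium is always uniform on a cycle.
\end{enumerate}

Our result is about exact equilibria, and the reduction uses exponentially small differences between probabilities. We do not obtain hardness for inverse-polynomial approximations, which is known when the genus is unrestricted~\cite{BFGS26}. Section~\ref{sec:overview} explains the main ideas.

\section{Related Work}

Abbott, Kane, and Valiant~\cite{AKV05} proved that win-lose games are PPAD-hard, and Chen, Teng, and Valiant~\cite{CTV07} extended this to inverse-polynomial approximations. Liu and Sheng~\cite{LS18} obtained logarithmic sparsity, and Batziou et al.~\cite{BFGS26} obtained sparsity three. None of these results bounds the genus. Our gadgets share two techniques with~\cite{BFGS26}. Numerical coefficients are replaced by 0/1 gadgets that force linear relations between probabilities. Also, all gadgets are kept in use by a cyclic argument, in which one unused part of the game would switch off the rest. They adapt that argument from Ghosh, Goldberg, and Hollender~\cite{GGH26}.

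The closest positive results are those of~\cite{AOV07,DK11}. Both find an \emph{undominated induced cycle}, on which uniform play is an equilibrium. Addario-Berry et al.\ observed that such a cycle need not exist in an orientation of $K_{3,3}$. This limits their method, but does not by itself imply hardness.

We start from the two-dimensional Brouwer problem of Chen and Deng~\cite{CD09}. Mehta~\cite{Mehta14} used it for games of constant rank, encoding maxima by complementarity conditions, as we do. Deligkas, Fearnley, and Savani~\cite{DFS20} used it, through circuits of constant width, for polymatrix games on trees. We handle rounding errors by the sampling method of~\cite{DGP09,CDT09}.

Several other ingredients are classical. Our games are imitation games~\cite{MT10}. The correspondence between double-ended queues and drawings on a cylinder is due to Auer et al.~\cite{ABBBG18}. Our fold is a version of Smale's horseshoe~\cite{Smale67}, and Moore~\cite{Moore91} showed that invertible maps of the plane can simulate computation. We encode circuits by superincreasing subset sums, a problem that Karloff and Ruzzo~\cite{KR89} proved to be P-complete. We prove the versions of these facts that we need.

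\section{Preliminaries}

We write $[N]=\{0,\dots,N-1\}$ and $x^+=\max(x,0)$. A number is \emph{dyadic} if it is an integer divided by a power of two. Powers of two may have negative exponents.

\paragraph{Win-lose games and their graphs.}
A win-lose game is a pair $(A,B)$ of 0/1 matrices of the same dimensions, giving the payoffs of the row and column players. A pair of mixed strategies is a \emph{Nash equilibrium} if each player puts positive probability only on best responses. Finding one is in PPAD~\cite{Pap94}. The game is \emph{$k$-sparse} if each row and each column of $A$ and of $B$ has at most $k$ ones. Its \emph{graph} joins row $i$ to column $j$ whenever $A_{ij}=1$ or $B_{ij}=1$. The game is \emph{toroidal} if its graph embeds on the torus.

\paragraph{Packing systems.}
A \emph{packing system} has equally many variables and constraints. A constraint says that the sum of some set of variables, called its \emph{load}, is at most $1$. It is \emph{tight} if its load equals $1$, and \emph{slack} otherwise. Each constraint \emph{triggers} exactly one variable, and each variable has exactly one trigger. A \emph{solution} is a non-negative, non-zero assignment that satisfies all constraints, and in which the trigger of every positive variable is tight. The \emph{graph} of the system joins each variable to its trigger and to the constraints that contain it.

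\begin{lemma}\label{lem:game}
Suppose that each variable lies in at least one and at most three constraints, and that each constraint contains at most three variables. Then there is a 3-sparse win-lose game with the same graph as the system, such that rescaling the row strategy of any Nash equilibrium gives a solution.
\end{lemma}

\begin{proof}
Let the rows be the variables and the columns be the constraints. Set $A_{xC}=1$ if $C$ triggers $x$, and $B_{xC}=1$ if $C$ contains $x$. Let $(\xi,\eta)$ be an equilibrium, and let $\nu>0$ be the column player's best-response payoff. Under the assignment $\xi/\nu$, all loads are at most $1$, and every column in the support of $\eta$ is tight. Since $A$ is a permutation matrix, the row player's best-response payoff is positive. So the trigger of any row in the support of $\xi$ lies in the support of $\eta$, and is tight.
\end{proof}

\paragraph{Brouwer problems.}
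We use the following variant of the two-dimensional Brouwer problem. It differs from the \textsc{2D-BiSperner} problem of~\cite{DSZ21} mainly in its boundary convention.

\begin{definition}[\SB]
The input is a power of two $N\ge4$, in binary, and Boolean circuits computing $\chi_1,\chi_2:[N]^2\to\{-1,+1\}$. For $d=1,2$, we have $\chi_d(i_1,i_2)=+1$ if $i_d\le1$, and $\chi_d(i_1,i_2)=-1$ if $i_d\ge N-2$. The task is to find a \emph{block} $\{i,i+1\}\times\{j,j+1\}\subseteq[N]^2$ on which neither $\chi_1$ nor $\chi_2$ is constant.
\end{definition}

\begin{lemma}\label{lem:sb}
\SB{} is PPAD-hard.
\end{lemma}

Appendix~\ref{app:sb} derives this from the theorem of Chen and Deng.

\section{Technical Overview}\label{sec:overview}

\subsection{Computing on a Cylinder}

If the constraint $x+a\le1$ is tight, then $x=1-a$. We arrange such constraints in a chain, with each one triggering the variable of the next, and draw the chain up the side of a cylinder. Values that will be needed later travel upwards beside it. A value that leaves the chain to the west can go around the cylinder and return from the east. The waiting values therefore form a double-ended queue. With this we can add, subtract, double, and take positive parts.

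Division requires feedback. For this we use the constraints
\begin{equation}\label{eq:div}
\begin{gathered}
C_1:\ x_1+x_5\le1,\qquad C_2:\ x_1+x_2+a\le1,\qquad C_3:\ x_2+x_3\le1,\\
C_4:\ x_3+x_4+b\le1,\qquad C_5:\ x_4+x_5\le1,
\end{gathered}
\end{equation}
in which the edge from $x_5$ back to $C_1$ closes a loop around the cylinder. When all five are tight, $(x_2,x_4)$ equals
\[
D(a,b)=\Bigl(\frac{1-a+b}{2},\ \frac{1-a-b}{2}\Bigr).
\]
The map $D$ rotates the plane by $135^\circ$ and contracts it by the factor $1/\sqrt2$, about the point $z^*=(2/5,1/5)$.

This gadget also excludes degenerate equilibria. We show that $C_5$ is tight in every copy of it, since otherwise all variables on the torus would vanish. A constant number of consecutive copies then brings \emph{any} pair of values close to $z^*$, and from there we can follow the computation exactly. As a small example, two copies glued into a torus give a $10\times10$ game. In each of its equilibria, the row probabilities in each copy are proportional to $(1,2,3,1,4)$, so no equilibrium is uniform.

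\subsection{Fixed Points of Invertible Maps}

The gadgets let us apply simple homeomorphisms to a point $(x,y)$. Suppose that we can already apply a map $\psi$ to $x$ while leaving $y$ unchanged, and that $\psi$ moves only positive numbers. Four shears fold the left half of a box over to the right, placing it above the right half. If we fold, apply $\psi$ \emph{once}, and unfold, then we have applied both $\psi$ and its mirror image. Repeating this creates exponentially many copies of $\psi$ at polynomial cost.

We use this twice. First, we shrink most of each cell of an exponentially large grid towards its centre, which acts as reversible rounding. Second, we place a copy of a small displacement at every subset sum of a superincreasing sequence. The sequence is chosen so that the direction of the displacement at a grid point is the output of a given circuit. Together these push a point in the direction prescribed by $\chi_1$ or $\chi_2$, unless it is near the boundary of a cell. A majority vote over five shifted grids deals with the exceptions.

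\section{Hardness for Compositions of Homeomorphisms}\label{sec:words}

\begin{definition}[Word]
A \emph{generator} is a map of $\R^2$ that keeps one coordinate $y$ fixed, and replaces the other coordinate $x$ by one of
\[
x+y,\qquad x-y,\qquad 2x,\qquad x/2,\qquad x+1,\qquad x-1,\qquad x+x^+ .
\]
Either coordinate may play the role of $x$. We call $x\mapsto x+x^+$ the \emph{kink}. A \emph{word} is a finite sequence of generators, which we identify with their composition.
\end{definition}

\begin{theorem}\label{thm:words}
Fix a constant $\Lambda\ge1$. From an instance of \SB{} we can compute in polynomial time a word $W$ that maps $[-\Lambda N,\Lambda N]^2$ into $[0,N]^2$, and has the following property. If $p\in[0,N]^2$ and $W(p)=p$, then the block with lower left corner $(\lfloor p_1\rfloor,\lfloor p_2\rfloor)$ is a solution.
\end{theorem}

We build $W$ through a sequence of lemmas, whose proofs are in Appendix~\ref{app:words}. A \emph{dyadic function} is a continuous map $\R\to\R$ with finitely many affine pieces, whose breakpoints and coefficients are dyadic. It is a \emph{dyadic homeomorphism} if all of its slopes are powers of two. Such a map is \emph{supported} in an interval if it is the identity outside that interval.

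\begin{lemma}\label{lem:basic}
The inverse of each generator is a word. Given a dyadic function $\varphi$ and a dyadic homeomorphism $\theta$, piece by piece, we can compute in polynomial time words for $(x,y)\mapsto(x,y+\varphi(x))$ and $(x,y)\mapsto(\theta(x),y)$, and for the same maps with the coordinates exchanged.
\end{lemma}

We also need maps with exponentially many pieces, which we describe as follows.

\begin{definition}[Recipe]
A \emph{recipe} consists of an explicit dyadic homeomorphism $\psi$, followed by a list of operations of two kinds.
\begin{itemize}
\item \emph{Conjugation} replaces $\psi$ by $\theta\psi\theta^{-1}$, for an explicit dyadic homeomorphism $\theta$.
\item \emph{Reflection} applies when $\psi$ is supported in a given interval $[\eta,L]$, where $\eta>0$ is a power of two. It replaces $\psi$ by the odd function that agrees with $\psi$ on $[0,\infty)$.
\end{itemize}
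\end{definition}

\begin{lemma}\label{lem:recipe}
Given a recipe for $\psi$ and an integer $K$ in binary, we can compute in polynomial time a word that maps $(x,y)$ to $(\psi(x),y)$ whenever $|x|,|y|\le K$.
\end{lemma}

The next two lemmas give recipes for rounding and for evaluating a circuit. The third combines them.

\begin{lemma}\label{lem:round}
Given powers of two $N\ge1$ and $\lambda\le1/32$, we can compute in polynomial time a recipe for a map $\rho$ supported in $[0,N]$, whose slopes are all at least $\lambda$, such that
\[
\rho(i+\tfrac12+t)=i+\tfrac12+\lambda t\qquad\text{for all } i\in[N] \text{ and } |t|\le 15/32.
\]
\end{lemma}

\begin{lemma}\label{lem:circuit}
Given a circuit for $\chi:[2^n]\to\{-1,+1\}$, we can compute in polynomial time an integer $c$ and a power of two $U\ge1$ with the following property. For any given power of two $\delta\le1/8$, we can compute in polynomial time a recipe for a map $\psi$ such that $|\psi(u)-u|\le\delta$ for all $u$, and
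\[
\psi(u)=u+\delta\chi(X)\qquad\text{whenever } X\in[2^n]\text{ and } |u-UX-c|\le1/2.
\]
\end{lemma}

\begin{lemma}\label{lem:push}
Let $\eps=1/256$. Given a circuit for $\chi:[N]^2\to\{-1,+1\}$, we can compute in polynomial time a word that maps each $(x,y)\in[0,N]^2$ to a point $(x+e,y)$ with $|e|\le\eps$. Moreover, $e=\eps\chi(\lfloor x\rfloor,\lfloor y\rfloor)$ whenever $x$ and $y$ are both at distance at least $1/16$ from the integers. The same holds for moves of the second coordinate.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
For $d=1,2$, let $P_d$ be the word from Lemma~\ref{lem:push} that moves coordinate $d$ according to $\chi_d$. For $k=0,\dots,4$, let $\sigma_k=(3k/16,3k/16)$. Let $G$ be the composition, in any order, of the ten words $q\mapsto P_d(q+\sigma_k)-\sigma_k$.

Fix $q\in[1/2,N-3/2]^2$. While $G$ is applied to $q$, each coordinate stays within $5\eps$ of its initial value, so each $P_d$ is applied inside $[0,N]^2$. Call $k$ \emph{safe} if both coordinates of $q+\sigma_k$ are at distance at least $3/32$ from the integers. The five shifts are pairwise at least $3/16$ apart modulo $1$. Each coordinate therefore makes at most one index unsafe, and at least three indices are safe.

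We have $3/32-5\eps>1/16$. So for safe $k$, the corresponding factor moves coordinate $d$ by exactly $\eps\chi_d(\lfloor q+\sigma_k\rfloor)$, where the floor is taken in each coordinate. The point $\lfloor q+\sigma_k\rfloor$ lies in the block with lower left corner $\lfloor q\rfloor$. Three such moves outweigh the other two, which proves the following.
\begin{quote}
$(*)$\quad If $\chi_d$ is constant on the block at $\lfloor q\rfloor$, then $G(q)_d-q_d$ is non-zero and has the same sign as this constant.
\end{quote}

Let $\kappa$ be the dyadic homeomorphism that is the identity on $[1,N-2]$, and elsewhere has a slope small enough that it maps $[-\Lambda N,\Lambda N]$ into $[1/2,N-3/2]$. Define $W(p)=G(\kappa(p_1),\kappa(p_2))$. This word maps $[-\Lambda N,\Lambda N]^2$ into $[0,N]^2$.

Suppose that $p\in[0,N]^2$ is fixed by $W$, and put $q=(\kappa(p_1),\kappa(p_2))$. If $p_d<1$, then $p_d<q_d<1$, and $\chi_d=+1$ on the block at $\lfloor q\rfloor$. By $(*)$ we get $G(q)_d>q_d>p_d$, a contradiction. The case $p_d>N-2$ is symmetric. Hence $q=p$ and $G(p)=p$. By $(*)$, neither $\chi_1$ nor $\chi_2$ is constant on the block at $\lfloor p\rfloor$.
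\end{proof}

\section{Reduction from Words to Toroidal Games}

\subsection{Programs}

We build a packing system one step at a time. Between steps we keep a distinguished constraint, called the \emph{token}, and a double-ended queue of \emph{wires}, which we list from front to back. A wire comes from a variable, and records that this variable is still to be inserted into one more constraint. We identify a wire with its variable.

The token triggers the first variable of the next step, and the last constraint of that step becomes the new token. Each step has an \emph{intended output}, and a condition under which it is \emph{valid}.

\begin{itemize}
\item \textbf{Transfer $\Fw(j,k)$}, for $(j,k)\in\{(1,1),(1,2),(2,1)\}$. Remove $j$ wires from the front, which must come from distinct variables, and let $S$ be their sum. Create a variable $x$ and the constraint $x+S\le1$. Append $k$ wires from $x$ at the back. The step is valid if $S<1$, and the intended value of $x$ is $1-S$.

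\item \textbf{Rectifier.} Remove a wire $p$ from the front and a wire $q$ from the back. Create variables $w,v$ and the constraints $w+p\le1$ and $w+v+q\le1$, in these orders. The first constraint triggers $v$. Put one wire from $v$ at the front. The step is valid if $p,q<1$, and the intended value of $v$ is $(p-q)^+$.

\item \textbf{Division.} This applies when the queue is exactly $(a,b)$. Create $x_1,\dots,x_5$ and the constraints $C_1,\dots,C_5$ of~\eqref{eq:div}, where $C_i$ triggers $x_{i+1}$ for $i\le4$. The new queue is $(x_2,x_4)$. The step is valid if $a+b<1$, and its intended output is $D(a,b)$.
\end{itemize}

We also allow the \emph{mirror image} of each step, in which front and back are exchanged. The mirror image of $\Fw(j,k)$ is written $\Bw(j,k)$.

A \emph{program} is a sequence of steps that starts and ends with two wires. It is \emph{valid} on an input if every step is valid when all wires carry their intended values, and it then \emph{computes} the final pair of intended values.

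Consider a program with at least two steps that begins with a division. We \emph{close} it by using its two output wires as its two input wires, in the same order, and letting its last token trigger its first variable. This gives a packing system. By inspection of the steps, the system meets the conditions of Lemma~\ref{lem:game}. The following lemma is proved in Appendix~\ref{app:embed}.

\begin{lemma}\label{lem:embed}
The graph of a closed program embeds on the torus, and becomes planar after three edges are deleted.
\end{lemma}

\subsection{Solutions of Closed Programs}

The two lemmas below concern an arbitrary solution of a closed program, and are proved in Appendix~\ref{app:solutions}. Steps are ordered cyclically. The first lemma says that valid computations are carried out faithfully.

\begin{lemma}\label{lem:faithful}
Consider a sequence of consecutive steps that ends with a division. If it is valid on the values that the solution gives to its input wires, then the solution gives the intended values to all wires that it creates.
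\end{lemma}

The second lemma provides a valid starting point. Let $\cT=\{(a,b): a>0,\ b\ge0,\ a+b<1\}$.

\begin{lemma}\label{lem:reset}
Consider $m\ge4$ consecutive divisions, none of them mirrored. Let $s_0$ be the values of the input wires of the first, and $s_i$ the values of the output wires of the $i$-th. Then $s_4\in\cT$. Moreover, if $i<m$ and $s_i\in\cT$, then $s_{i+1}=D(s_i)\in\cT$.
\end{lemma}

\subsection{Simulating Words}

We represent points of the plane by small displacements from the base point $\beta=(1/8,1/4)$. The following lemma is proved in Appendix~\ref{app:generators}.

\begin{lemma}\label{lem:generators}
There is a power of two $r\le1/16$ such that the following hold for $Q=\beta+[-r,r]^2$.
\begin{enumerate}
\item For each generator $g$ other than a translation, some program is valid on $Q$ and computes $\beta+w\mapsto\beta+g(w)$.
\item Given $s$ with $2^{-s}\le r$, we can construct a program of length $O(s)$ that is valid on $Q$, and adds or subtracts $2^{-s}$ in a chosen coordinate.
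\item Some program $\Pi_0$ is valid on a neighbourhood $\cN\subseteq(0,1)^2$ of $z^*$, and computes $z\mapsto\beta+rz$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:simulate}
Let $N\ge1$ be a power of two, and let $\mu=r/N$. Given a word $V$ that maps $[-N,N]^2$ into itself, we can construct in polynomial time a program that is valid on $Q$ and computes $\beta+\mu p\mapsto\beta+\mu V(p)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of $V$. Every generator $g$ satisfies $\|g(p)\|_\infty+1\le2(\|p\|_\infty+1)$. So, starting in $[-N,N]^2$, all intermediate points have norm at most $2^{\ell+1}N$.

The program first halves both displacements from $\beta$ a total of $\ell+1$ times each. A point $p$ is now represented by $\beta+2^{-\ell-1}\mu p$. It then applies the generators of $V$ in turn, using translations by $2^{-\ell-1}\mu$ in place of unit translations. The other generators commute with this change of scale. Finally, it doubles both displacements $\ell+1$ times. Each of these operations starts in $Q$, so Lemma~\ref{lem:generators} applies.
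\end{proof}

\subsection{Reducing to a Toroidal Win-Lose Game}

Since $D$ is a contraction towards $z^*$, we can fix a positive multiple $m$ of $8$ such that $D^{m-4}([0,1]^2)\subseteq\cN$. The linear part of $D^m$ is $2^{-m/2}$ times the identity. The numbers $r$ and $m$ are absolute constants.

\paragraph{Construction.}
Take an instance of \SB{}, and let $\mu=r/N$. Define an affine map $Z$ by
\[
\mu Z(p)=r\,D^m(\beta+\mu p),\qquad\text{that is,}\qquad Z(p)=r2^{-m/2}p+N\,D^m(\beta).
\]
By Lemma~\ref{lem:basic}, $Z^{-1}$ is a word of polynomial length. It maps $[-N,N]^2$ into $[-\Lambda N,\Lambda N]^2$ for an absolute constant $\Lambda$. Let $W$ be the word of Theorem~\ref{thm:words} for this $\Lambda$. Let $\Pi_1$ be the program that Lemma~\ref{lem:simulate} gives for $W\circ Z^{-1}$.

Our program consists of $m$ divisions, then $\Pi_0$, and then $\Pi_1$. We close it and apply Lemma~\ref{lem:game}. This takes polynomial time and produces a 3-sparse win-lose game, which is toroidal by Lemma~\ref{lem:embed}.

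\paragraph{Translating back.}
A Nash equilibrium gives a solution of the closed program. Let $s_0,\dots,s_m$ be its values along the initial $m$ divisions. Lemma~\ref{lem:reset} gives $s_m=D^{m-4}(s_4)\in\cN$.

Hence $\Pi_0$ is valid on $s_m$, and its intended output $\beta+rs_m$ lies in $Q$. So $\Pi_1$ is valid on this output. Its own intended output is $\beta+\mu p$, where
\begin{equation}\label{eq:loop}
p=W\bigl(Z^{-1}(rs_m/\mu)\bigr)\in[0,N]^2 .
\end{equation}
Since $\beta+\mu p\in Q\subseteq\cT$, the first division of the program is valid on it. We apply Lemma~\ref{lem:faithful} to $\Pi_0$, $\Pi_1$, and this division, and obtain $s_0=\beta+\mu p$.

In particular $s_0\in\cT$, so Lemma~\ref{lem:reset} now gives $s_m=D^m(s_0)$. This says that $rs_m/\mu=Z(p)$, and~\eqref{eq:loop} becomes $p=W(p)$. We can compute $p$ from $s_0$, and Theorem~\ref{thm:words} turns it into a solution of the \SB{} instance. With Lemma~\ref{lem:sb} and membership in PPAD, this proves our main result.

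\begin{theorem}\label{thm:main}
Finding a Nash equilibrium of a toroidal win-lose bimatrix game is PPAD-complete. This holds even if an embedding is given, the game is 3-sparse, and its graph becomes planar after three edges are deleted.
\end{theorem}

Planar win-lose games can be solved in polynomial time~\cite[Theorem 3.6]{AOV07}, so we obtain a complete classification by genus.

\begin{corollary}
Fix $g\ge0$. Finding a Nash equilibrium of a win-lose game whose graph has genus at most $g$ takes polynomial time if $g=0$, and is PPAD-complete if $g\ge1$.
\end{corollary}

Toroidal graphs also embed on every non-orientable surface with at least three crosscaps. The only closed surfaces that our result leaves open are therefore the projective plane and the Klein bottle.

\appendix

\section{Proof of Lemma~\ref{lem:sb}}\label{app:sb}

Chen and Deng~\cite{CD09} proved that the following problem is PPAD-complete; we use the formulation in~\cite[Section 2.2]{Mehta14}. Let $M=2^n-1$. A circuit colours each point $p\in\{0,\dots,M\}^2$ with one of the vectors $(1,0)$, $(0,1)$, and $(-1,-1)$. Points with $p_2=0$ get $(0,1)$, other points with $p_1=0$ get $(1,0)$, and the remaining boundary points get $(-1,-1)$. The task is to find a unit square whose corners have all three colours.

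Extend the colouring bilinearly on each unit square, to get $V:[0,M]^2\to\R^2$. Then $V_d\ge0$ on the side $p_d=0$, and $V_d\le0$ on the side $p_d=M$. Let $N=32(M+1)$, and for $i\in[N]$ let $t_i$ be the point of $[0,M]$ nearest to $(i-1)/32$. Set $\chi_d(i_1,i_2)$ to $+1$ if $t_{i_d}=0$, and to $-1$ if $t_{i_d}=M$. Otherwise, set it to $+1$ exactly when $V_d(t_{i_1},t_{i_2})\ge0$. This is an instance of \SB{}, and we always have $\chi_d(i_1,i_2)\,V_d(t_{i_1},t_{i_2})\ge0$.

A solution block gives four points in a common unit square, which differ by at most $1/32$ in each coordinate. Each $V_d$ is non-negative at one of them and non-positive at one of them. Since $V_d$ is 2-Lipschitz in each coordinate, we have $|V_1|,|V_2|\le1/8$ at all four points. If the square missed a colour, then one of the identities $V_1+V_2=1$, $V_1-2V_2=1$, or $V_2-2V_1=1$ would hold throughout it. This is impossible, so the square has all three colours. \qed

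\section{Proofs of Lemmas from Section~\ref{sec:words}}\label{app:words}

\subsection{Proof of Lemma~\ref{lem:basic}}

Only the inverse of the kink is not itself a generator. The three shears $x\gets x+y$, $y\gets y-x$, $x\gets x+y$ compose to $(x,y)\mapsto(y,-x)$, whose square is $p\mapsto-p$. Conjugating the kink by $p\mapsto-p$ gives $x\mapsto x-(-x)^+$. Halving the result gives the inverse of the kink.

Conjugating by scalings gives $x\gets x\pm2^j$ and $x\gets x\pm2^jy$ with $O(|j|+1)$ generators. Using binary expansions, we obtain $x\gets x+c$ and $x\gets x+cy$ for any dyadic $c$. We can then apply the kink $\theta_t(x)=x+(x-t)^+$, or its inverse, at any dyadic point $t$.

To obtain $\theta$, go through its breakpoints $t$ from right to left. At each one, apply the power of $\theta_t$ that creates the required ratio of slopes. Finish with a scaling and a translation.

Applying $\theta_t$ to $x$, then $y\gets y+cx$, and then $\theta_t^{-1}$ to $x$, gives $y\gets y+c\,\theta_t(x)$. The function $\varphi$ is a linear combination, with dyadic coefficients, of $1$, $x$, and the functions $\theta_t$ at its breakpoints. This gives the shear by $\varphi$. Finally, the set of generators is symmetric in the two coordinates. \qed

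\subsection{Proof of Lemma~\ref{lem:recipe}}

We use recursion on the recipe. At each level we call the word for the previous map exactly once. We increase $\log K$ by at most a polynomial in the size of the recipe, and add a number of generators that is polynomial in this size and $\log K$. The total length is therefore polynomial.

The initial map is covered by Lemma~\ref{lem:basic}. For a conjugation, apply $\theta^{-1}$, then the previous word for a large enough box, and then $\theta$.

For a reflection, let $\psi$ be supported in $[\eta,L]$. We may assume that $K\ge L$. Put $H=4K$. Let $\varphi(x)=|x|+H\omega(x)$, where $\omega$ is $1$ on $(-\infty,-\eta]$, is $0$ on $[0,\infty)$, and is affine in between. Let
\[
\gamma(y)=\begin{cases}
0 & \text{if } y\le H-2K,\\
-2(y-H+2K) & \text{if } H-2K\le y\le H-K,\\
2(y-H) & \text{if } y\ge H-K.
\end{cases}
\]
Note that $-2K\le\gamma(y)\le2(y-H)^+$ for all $y$. The \emph{fold} $h$ maps $(x,y)$ to $(x'',y'')$ by the four shears
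\[
y'=y+\varphi(x),\qquad x'=x+\gamma(y'),\qquad y''=y'-x',\qquad x''=x'+\gamma(y'').
\]
Let $|x|,|y|\le K$. Direct estimates give $|x''|,|y''|\le15K$. We distinguish three ranges of $x$.

\begin{itemize}
\item Suppose that $x\ge0$. Then $y'=x+y\le H-2K$, so $x'=x$, $y''=y$, and $x''=x$. Thus $h(x,y)=(x,y)$.

\item Suppose that $x\le-\eta$. Then $y'=H+y-x\ge H-K$, so $x'=2y-x$. Next, $y''=H-y\ge H-K$, so $x''=-x$. Thus $h(x,y)=(-x,H-y)$.

\item Suppose that $-\eta<x<0$. We claim that $x''\le|x|<\eta$. Put $s=y'-H$, so that $s\le K+|x|$. If $s\ge-K$, then $x'=x+2s$ and $y''-H=|x|-s\ge-K$, which gives $x''=|x|$. If $s<-K$, put $b=\gamma(y')\in[-2K,0]$. Then
\[
x''\le x+b+2(s-x-b)^+=\max(x+b,\ |x|+2s-b)\le|x|.
\]
\end{itemize}

Now apply $h$, then the word for $\psi$ on $[-15K,15K]^2$, and then $h^{-1}$. The map $\psi$ preserves $[\eta,K]$ and fixes everything to its left. So the result is $(\psi(x),y)$ in the first range, $(-\psi(-x),y)$ in the second, and $(x,y)$ in the third. This is the reflected map. \qed

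\subsection{Proof of Lemma~\ref{lem:round}}

Let $a=15/32$. Let $f$ be the continuous odd function with slope $\lambda$ on $[0,a]$, slope $1/\lambda$ on $[a,a+a\lambda]$, and slope $1$ beyond that. Then $f(a+a\lambda)=a+a\lambda<31/64$. So the map $x\mapsto\frac12+f(x-\frac12)$ is a dyadic homeomorphism supported in $[1/64,63/64]$, and it proves the lemma for $N=1$.

This map is symmetric about the centre of its cell. Given the map for $N$ cells, reflect it with $\eta=1/64$, and conjugate by the translation $x\mapsto x+N$. The result is the map for $2N$ cells. \qed

\subsection{Proof of Lemma~\ref{lem:circuit}}

A \emph{copy of $\psi$ at offset $t$} is the map $u\mapsto t+\psi(u-t)$.

\paragraph{Making two copies.}
Suppose that $\psi$ is supported in $[0,L]$, for a positive integer $L$, and moves points by at most $\delta$. Let $a\ge L+1$ be an integer. We extend the recipe to a map that is supported in $[0,a+L+1]$, moves points by at most $\delta$, and agrees with the copies of $\psi$ at offsets $1$ and $a+1$ on the intervals $[1,L+1]$ and $[a+1,a+L+1]$.

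Translate $\psi$ by $1$, reflect, translate by $L+2$, and reflect again. The resulting map is supported in four disjoint intervals of length $L$. From left to right, they carry a mirrored copy, a copy, a mirrored copy, and a copy of $\psi$. Now conjugate by a dyadic homeomorphism $\theta$ that acts as follows. It translates the second interval to $[1,L+1]$ and the fourth to $[a+1,a+L+1]$. It shrinks the first affinely into $(0,1)$, and the third into $(L+1,L+2)$. Shrinking only decreases displacements.

Such a $\theta$ exists with a constant number of pieces, because we can fill each gap as follows. To map an interval of dyadic length $\ell$ onto one of dyadic length $\ell'$, choose $k$ with $2^k\ell\le\ell'<2^{k+1}\ell$. Use slope $2^{k+1}$ on an initial part of length $2^{-k}\ell'-\ell$, and slope $2^k$ on the rest.

\paragraph{Copies at all subset sums.}
Let $\psi_0$ be a dyadic homeomorphism supported in $[0,8]$ that moves points by at most $\delta$, translates $[3/2,5/2]$ by $-\delta$, and translates $[11/2,13/2]$ by $+\delta$. Pieces of slope $2$ and $1/2$ next to these two intervals suffice. Let $a_1,\dots,a_M$ be integers with
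\begin{equation}\label{eq:super}
a_t>8+\sum_{s<t}(a_s+1)\qquad\text{for all }t.
\end{equation}
Apply the construction above with $a=a_1,\dots,a_M$ in turn. We obtain a map $\psi$ that moves points by at most $\delta$. For every subset sum $\Sigma$ of the $a_t$, it agrees on $M+\Sigma+[0,8]$ with the copy of $\psi_0$ at offset $M+\Sigma$.

\paragraph{Encoding the circuit.}
We may assume that the circuit consists of NAND gates $1,\dots,m$, that each gate feeds only gates with smaller numbers, and that the output is a gate. Output $1$ stands for $\chi=+1$. Call the input bits $e_0,\dots,e_{n-1}$, and put $w_g=100^g$. For each gate or input bit $v$, let $\pi_v$ be the sum of $w_g$ over the gates $g$ that $v$ feeds, with multiplicity, plus $4$ if $v$ is the output. Let $U$ be the least power of two with $U\ge8w_m+n$. Our sequence is
\[
w_1,\ 2w_1+\pi_1,\ \dots,\ w_m,\ 2w_m+\pi_m,\quad U-\pi_{e_0},\ 2U-\pi_{e_1},\ \dots,\ 2^{n-1}U-\pi_{e_{n-1}}.
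\]

We check~\eqref{eq:super}. For a gate $g$ we have $\pi_g\le4+2w_g/99\le w_g/10$, so its two terms add at most $4w_g$ to the right-hand side. The right-hand side is thus at most $8+4w_g/99<w_g$ at the first term of $g$, and less than $2w_g$ at the second. At the term of $e_i$, it is at most $5w_m+(2^i-1)U+i$. This is less than $2^iU-\pi_{e_i}$, because $\pi_{e_i}\le3w_m$.

Fix an input $X=\sum_i2^ie_i$. Write $\mathrm{val}(v)\in\{0,1\}$ for the value of $v$, and $o$ for the output bit. Let $l_g+2h_g$, with $l_g,h_g\in\{0,1\}$, be the number of true inputs of gate $g$. Then $h_g=1-\mathrm{val}(g)$, and the definition of $\pi$ gives
\[
\sum_v\mathrm{val}(v)\pi_v=\sum_g(l_g+2h_g)w_g+4o.
\]
Hence the subset sum
\[
\Sigma=\sum_g\bigl(l_gw_g+h_g(2w_g+\pi_g)\bigr)+\sum_ie_i(2^iU-\pi_{e_i})
\]
equals $UX+\sum_g\pi_g-4o$. With $c=M+2+\sum_g\pi_g$, we get $UX+c=M+\Sigma+2+4o$. Within distance $1/2$ of this point, $\psi$ is the translation by $-\delta$ if $o=0$, and by $+\delta$ if $o=1$. \qed

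\subsection{Proof of Lemma~\ref{lem:push}}

View $\chi$ as a function of $X=i+Nj$, and take $U$ and $c$ from Lemma~\ref{lem:circuit}. Choose a power of two $\lambda\le1/32$, of polynomial bit length, with $U\lambda(N+1)\le1$. Take $\rho$ from Lemma~\ref{lem:round}, and take $\psi$ from Lemma~\ref{lem:circuit} with $\delta=\eps U\lambda$. The word has three phases.
\begin{enumerate}
\item Apply $\rho$ to both coordinates. Then, by an invertible affine map, replace the first coordinate with
$u=U(\rho(x)-\frac12)+UN(\rho(y)-\frac12)+c$.
\item Apply $\psi$ to the first coordinate.
\item Apply the inverse of the word used in the first phase.
\end{enumerate}
All points involved lie in boxes whose sizes have polynomial bit length, so Lemmas~\ref{lem:basic} and~\ref{lem:recipe} supply these words. For $\rho$ we use the box $[-2N,2N]^2$. It is mapped onto itself, so the inverse word applies $\rho^{-1}$ on it.

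The net effect is to keep $y$, and to replace $x$ with $\rho^{-1}(\rho(x)+\Delta/U)$, where $\Delta=\psi(u)-u$. The slopes of $\rho^{-1}$ are at most $1/\lambda$, so $x$ moves by at most $\delta/(U\lambda)=\eps$.

Now let $x=i+\frac12+t$ and $y=j+\frac12+t'$, with $|t|,|t'|\le7/16$. Then $u=UX+c+U\lambda(t+Nt')$ is within $1/2$ of $UX+c$. So $\Delta=\delta\chi(i,j)$, and
\[
\rho(x)+\Delta/U=i+\tfrac12+\lambda\bigl(t+\eps\chi(i,j)\bigr).
\]
Since $|t|+\eps\le15/32$, the new first coordinate is exactly $x+\eps\chi(i,j)$. The claim for the second coordinate follows by symmetry. \qed

\section{Proof of Lemma~\ref{lem:embed}}\label{app:embed}

We draw the steps from bottom to top on a vertical cylinder. The horizontal circle between two steps is crossed only by the wires and by the trigger edge that leaves the token. Going east from that edge, we meet the wires in order from front to back. So the front wire is its neighbour to the east, and the back wire is its neighbour to the west.

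Within a step, we place the variables and constraints alternately on a vertical line, in the order in which they were listed. Consecutive vertices on this line are adjacent in the graph. Wires that the step does not use go straight up. It remains to draw the other edges.

\paragraph{Transfers.}
In $\Fw(j,k)$, the removed wires enter the constraint from the east, and the new wires leave the variable to the west. They lie on opposite sides of the line, so they do not cross.

\paragraph{Rectifiers.}
The vertices are $w$, the first constraint, $v$, and the second constraint. On the east side, $p$ enters the first constraint, and the new wire leaves $v$ above it. On the west side, the edge from $w$ to the second constraint runs next to the line, and $q$ enters that constraint outside this edge.

\paragraph{Divisions.}
Treat the edge between $C_1$ and $x_5$ as an extra wire $f$. We draw the five pairs $(x_i,C_i)$ as follows.
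\begin{center}
\begin{tabular}{cll}
$i$ & drawing & queue afterwards\\ \hline
1 & a wire leaves $x_1$ to the east, and $f$ leaves $C_1$ to the west & $(x_1,a,b,f)$\\
2 & as a transfer $\Fw(2,2)$ & $(b,f,x_2,x_2)$\\
3 & as a transfer $\Bw(1,1)$ & $(x_3,b,f,x_2)$\\
4 & as a transfer $\Fw(2,2)$ & $(f,x_2,x_4,x_4)$\\
5 & $f$ enters $x_5$ from the east, and $x_4$ enters $C_5$ from the west & $(x_2,x_4)$
\end{tabular}
\end{center}
This produces exactly the constraints~\eqref{eq:div}, without crossings.

Mirrored steps are drawn with east and west exchanged. The top and bottom circles are each crossed by one trigger edge and two wires, in the same cyclic order. Gluing these circles gives an embedding of the closed program on the torus. Deleting the three glued edges leaves a graph drawn on a cylinder, which is planar. \qed

\section{Proofs of Lemmas~\ref{lem:faithful} and~\ref{lem:reset}}\label{app:solutions}

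Fix a solution of a closed program. We begin with a single division. Everything that we prove about it also holds for its mirror image.

\begin{lemma}\label{lem:div}
A division with input values $a$ and $b$ satisfies the following.
\begin{enumerate}
\item[(a)] We have $x_2+x_4\le1-a$ and $x_4<1$. If $C_5$ is slack, then $x_2+x_4<1$.
\item[(b)] If $a+b<1$ and $x_1=0$, then $x_1=\dots=x_5=0$.
\item[(c)] If $a+b<1$ and $C_5$ is tight, then $(x_2,x_4)=D(a,b)$.
\item[(d)] If $b<1$, then $x_2<1$. If $a,b<1$ and $C_5$ is tight, then $x_2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_4>0$, then $C_3$ is tight, and $x_3<1$ by $C_4$. Therefore
\begin{equation}\label{eq:x4}
x_4>0\implies x_2>0.
\end{equation}

(a) If $x_2=0$, then $x_4=0$ and the claims are immediate. If $x_2>0$, then $C_1$ is tight, so $x_1=1-x_5\ge x_4$ by $C_5$. This inequality is strict if $C_5$ is slack. Now $C_2$ gives $x_2+x_4\le x_1+x_2\le1-a$, and all three claims follow.

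(b) Suppose that $x_2>0$. Then $C_1$ is tight, so $x_5=1$ and $x_4=0$. Hence $C_4$ is tight, and $x_3=1-b>0$. Hence $C_2$ is tight, and $x_2=1-a$. This violates $C_3$, because $a+b<1$. So $x_2=0$, and $x_4=0$ by~\eqref{eq:x4}. Then $C_2$ is slack, which gives $x_3=0$. Then $C_4$ is slack, which gives $x_5=0$.

(c) By (b) we have $x_1>0$, so $x_5<1$ and $x_2<1$. As $C_5$ is tight, we get $x_4>0$, and also $x_5>0$ by (a). Then $x_2>0$ by~\eqref{eq:x4}. Since $C_3$ is tight, $x_3>0$ as well. All five constraints are therefore tight. They give $x_2+x_4=1-a$ and $x_2-x_4=b$, as required.

(d) If $x_2=1$, then $x_1=x_3=x_4=0$ and $C_1$ is tight. So $x_5=1$, the constraint $C_4$ is tight, and $b=1$. For the second claim, suppose that $x_2=0$ and $C_5$ is tight. Then $x_4=0$, $x_5=1$, and $x_1=0$. So $C_4$ is tight, and $x_3=1-b$. If $b<1$, then $C_2$ is tight, which forces $a=1$.
\end{proof}

Call a position between two steps \emph{dead} if the token is slack and the values of the wires in the queue sum to less than $1$.

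\begin{lemma}\label{lem:dead}
No position is dead, and $C_5$ is tight in every division.
\end{lemma}

\begin{proof}
Consider the step after a dead position. Its first variable is zero, because the token is slack. In a rectifier, the first constraint then has load $p<1$, so $v=0$ too. In a division, all variables are zero by Lemma~\ref{lem:div}(b). In every case the new wires have value zero, and the load of the new token is at most the sum of the removed wires. So the next position is dead as well.

Going once around the closed program shows that all variables are zero, which is not allowed in a solution. Finally, a slack $C_5$ would be followed by a dead position, by Lemma~\ref{lem:div}(a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:faithful}]
By induction, we may assume that the last step is the only division. Call a position \emph{correct} if all wires in the queue have their intended values. Call it \emph{lagging} if the token is slack and each wire has at most its intended value. The first position is correct.

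Consider a step after a correct position. In a transfer we have $x\le1-S$, with equality if the new token is tight. In a rectifier, $v>0$ implies $w=1-p$ and hence $v\le p-q$. So $v\le(p-q)^+$. If the new token is tight, then also $v=1-w-q\ge p-q$, and so $v=(p-q)^+$. In both cases the next position is correct or lagging.

Consider a transfer or rectifier after a lagging position. Its first variable is zero. By validity, each of its constraints receives less than $1$ from the removed wires. So all of its variables are zero, its constraints are slack, and the next position is lagging.

If any position were lagging, then the position before the final division would be lagging. As that division is valid, this position would be dead, contrary to Lemma~\ref{lem:dead}. So all positions up to the division are correct. Lemmas~\ref{lem:dead} and~\ref{lem:div}(c) show that its output is correct too.
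\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reset}]
Write $s_i=(a_i,b_i)$. By Lemma~\ref{lem:dead}, $C_5$ is tight in each division. Parts (a) and (d) of Lemma~\ref{lem:div} give, in turn, $b_i<1$ for $i\ge1$, then $a_i<1$ for $i\ge2$, and then $a_i>0$ for $i\ge3$. So $a_4+b_4\le1-a_3<1$, and $s_4\in\cT$.

If $s_i\in\cT$, then $s_{i+1}=D(s_i)$ by part (c). Both coordinates of $D(s_i)$ are positive, and their sum is $1-a_i<1$. Hence $s_{i+1}\in\cT$.
\end{proof}

\section{Proof of Lemma~\ref{lem:generators}}\label{app:generators}

Say that a map is \emph{available} at $z\in(0,1)^2$ if some program is valid, and computes this map, on a neighbourhood of $z$. Available maps can be composed. We write $\bar a=1-a$.

\paragraph{Symmetries.}
The step $\Fw(1,1)$ computes the rotation $R(a,b)=(b,\bar a)$ on $(0,1)^2$. Mirroring every step of a program conjugates its map by $(a,b)\mapsto(b,a)$. These two maps generate all symmetries of the square. So any conjugate of an available map by a symmetry of the square is available at the corresponding point.

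\paragraph{Doubling and adding.}
The following programs are valid on $(0,1)^2$ when $a<1/2$ and when $a+b<1$, respectively:
\begin{gather*}
(a,b)\xrightarrow{\Fw(1,2)}(b,\bar a,\bar a)\xrightarrow{\Bw(1,1)}(a,b,\bar a)\xrightarrow{\Bw(1,1)}(a,a,b)\xrightarrow{\Fw(2,1)}(b,1-2a)\xrightarrow{\Bw(1,1)}(2a,b),\\
(a,b)\xrightarrow{\Fw(1,2)}(b,\bar a,\bar a)\xrightarrow{\Bw(1,1)}(a,b,\bar a)\xrightarrow{\Fw(2,1)}(\bar a,1-a-b)\xrightarrow{R^2}(a,a+b).
\end{gather*}
Here and below, the two wires removed by $\Fw(2,1)$ come from distinct variables. By symmetry, we can double either coordinate modulo $1$, and we can add or subtract either coordinate to or from the other modulo $1$. Each of these is available at every point where the result is non-zero.

\paragraph{Halving.}
If $a>b$, then subtraction, division, subtraction, and $R^3$ give
\[
(a,b)\to(a-b,\,b)\to\Bigl(\frac{1-a}2+b,\ \frac{1-a}2\Bigr)\to\Bigl(b,\ \frac{1-a}2\Bigr)\to\Bigl(\frac{1+a}2,\ b\Bigr).
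\]
By symmetry, $a\gets(1+a)/2$ is available when $a>\min(b,\bar b)$, and $a\gets a/2$ is available when $a<\max(b,\bar b)$. The same holds with the coordinates exchanged. We call these two maps \emph{halvings}.

In fact both halvings, of either coordinate, are available at every point other than the centre $(1/2,1/2)$. By symmetry, it suffices to halve $a$ when $b\le1/2$. Away from the centre we then have $b<\max(a,\bar a)$. So we can apply $b\gets b/2$ until $b<\min(a,\bar a)$. Now both halvings of $a$ are available. After applying one, we restore $b$ by doubling.

For any $j\in[2^k]$, a sequence of $k$ halvings, chosen according to the binary digits of $j$, computes $b\gets(b+j)/2^k$. After each of them the new value is not $1/2$. So the sequence is available at any point other than the centre, and it can be undone by $k$ doublings modulo $1$.

\paragraph{Moving between dyadic points.}
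Let $(a,b)$ be a dyadic point other than the centre, and let $a'\in(0,1)$ be dyadic. Choose $k\ge1$ such that $2^ka$ and $2^ka'$ are integers, and choose $j\in[2^k]$ congruent to $2^k(a'-a)$ modulo $2^k$.

Replace $b$ by $(b+j)/2^k$, add it to the first coordinate modulo $1$, and restore $b$. The first coordinate is now $a'+b/2^k$, which is neither $0$ nor $1/2$. Then replace $b$ by $b/2^k$, subtract it from the first coordinate, and restore $b$ again. The linear parts cancel. So the translation that takes $(a,b)$ to $(a',b)$ is available at $(a,b)$.

The same holds for the second coordinate. By passing through points with first coordinate $1/4$, we obtain the translation between any two dyadic points other than the centre.

\paragraph{Proof of part 1.}
At $\beta=(1/8,1/4)$, all of the doublings, halvings, additions, and subtractions above are available. Each takes $\beta$ to a dyadic point other than the centre, from which we translate back to $\beta$. This gives every linear generator.

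For the kink, put $b'=b+(a+b-1)^+$. The following program is valid near $(1/4,3/4)$:
\begin{align*}
(a,b)&\xrightarrow{\Bw(1,1)}(\bar b,a)\xrightarrow{\Fw(1,2)}(a,b,b)\xrightarrow{\Fw(1,2)}(b,b,\bar a,\bar a)\\
&\xrightarrow{\text{rectifier}}\bigl((a+b-1)^+,\,b,\,\bar a\bigr)\xrightarrow{\Fw(2,1)}(\bar a,1-b')\xrightarrow{R^2}(a,b').
\end{align*}
Translate from $\beta$ to $(1/4,3/4)$, run this program, and translate back. On displacements $(x,y)$ from $\beta$, the effect is $y\gets y+(x+y)^+$. Preceding this by $y\gets y-x$, and following it by $y\gets y+x$, gives $y\gets y+y^+$. The other kink is symmetric.

We have used finitely many programs, so they are all valid within some common distance $r_1$ of $\beta$. All distances are in the maximum norm, and we take $r_1\le1/16$.

\paragraph{Proof of part 2.}
Fix a power of two $c\le r_1/2$. The translations from $\beta$ to $\beta+(0,c)$, and back, are valid within some distance $r_2$ of their starting points. Let $r$ be a power of two with $r\le\min(c,r_2)/4$. Given $2^{-s}\le r$, write $2^{-s}=2^{-k}c$, so that $k\ge2$.

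By halving $y$ a total of $k$ times, shearing, and doubling it $k$ times, we can perform $x\gets x\pm2^{-k}y$ in $O(k)$ steps. Now apply
\[
y\gets y+c,\qquad x\gets x\pm2^{-k}y,\qquad y\gets y-c,\qquad x\gets x\mp2^{-k}y.
\]
The net effect is $x\gets x\pm2^{-s}$. If we start with $|x|,|y|\le r$, then $|x|\le3r$ and $|y|\le5c/4$ throughout, so every part of this program is valid. The second coordinate is handled in the same way, decreasing $r$ if necessary. As $r\le r_1$, part~1 holds for this $r$ too.

\paragraph{Proof of part 3.}
Write $r=2^{-k}$. Since $k\ge3$, the vector $2^k\beta$ is integral. So $k$ halvings of each coordinate compute $z\mapsto(z+2^k\beta)/2^k=\beta+rz$. They are available at $z^*$, because the coordinates of $z^*$ and of all its images are not dyadic, so the centre is never reached. \qed

\end{document}
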